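\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\ex}{ex}

\title{Largest $(s,t)$-union intersecting families and a multipartite Erd{\H o}s matching theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of $k$-subsets of an $n$-set is $(s,t)$-union intersecting if it spans no $K_{s,t}$ in the Kneser graph $\KG_{n,k}$. For $t\geq s$ and $n$ large in terms of $k$, the largest such families consist of a star and $s-1$ further sets. We find the largest families for all $n\geq 2k+s+2$, assuming only that $n$ exceeds a constant depending on $s$ and $t$. Each consists of a full star and an optimal packing of Brown--Erd{\H o}s--S\'os type, and this packing can be exponentially large. For $s=2$ it is an optimal constant-weight code.

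For every fixed complete multipartite graph with at least three parts, we solve the corresponding problem for all $k\geq2$ and all large $n$, with no condition relating $n$ to $k$. The answer is attained by a union of stars or by a clique, enlarged by an optimal packing. This uses, and extends, the recent solution of the Erd{\H o}s matching conjecture for large $n$. As a consequence, we obtain the best possible range of $n$ in the theorem of Alishahi and Taherkhani on $G$-free subgraphs of Kneser graphs, in terms of the chromatic number and the smallest color class of $G$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{$G$-free subgraphs of Kneser graphs}
Write $[n]=\{1,\ldots,n\}$, and write $\binom{X}{k}$ for the family of $k$-subsets of $X$. The \emph{Kneser graph} $\KG_{n,k}$ has vertex set $\binom{[n]}{k}$, and its edges are the pairs of disjoint sets. We call $\F\subseteq\binom{[n]}{k}$ \emph{$G$-free} if $\KG_{n,k}[\F]$ contains no copy of the graph $G$. Let $\ex(n,k,G)$ be the largest size of a $G$-free family. For $R\subseteq[n]$, let $\St_R$ be the family of $k$-sets meeting $R$. The family $\St_i=\St_{\{i\}}$ is a \emph{star}.

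The Erd{\H o}s--Ko--Rado theorem \cite{EKR} says that $\ex(n,k,K_2)=\binom{n-1}{k-1}$ for every $n\geq2k$. Alishahi and Taherkhani \cite{AT} asked for the size and structure of the largest $G$-free families for an arbitrary $G$, and answered this when $n$ is large in terms of $k$. Let $\eta(G)$ be the least size of a color class in a proper coloring of $G$ with $\chi(G)$ colors.

\begin{alphtheorem}[\cite{AT}]\label{thm:AT}
Let $k\geq2$ and $\chi(G)=r+1\geq2$. If $n\geq N(G,k)$, then every $G$-free family $\F\subseteq\binom{[n]}{k}$ satisfies
$$|\F|\leq\binom nk-\binom{n-r}{k}+\eta(G)-1.$$
In the case of equality, $\F$ contains $\St_R$ for some $r$-set $R$.
\end{alphtheorem}

The $K_{s,t}$-free families are the \emph{$(s,t)$-union intersecting families} of Katona and Nagy \cite{KN}, who had proved the bound in this case. For $s=1$ they are the almost intersecting families of Gerbner, Lemons, Palmer, Patk\'os and Sz\'ecsi \cite{GLPPS}. Gerbner, Methuku, Nagy, Patk\'os and Vizer \cite{GMNPV} proved Hilton--Milner-type versions of Theorem~\ref{thm:AT} for complete bipartite and multipartite graphs, and Taherkhani \cite{T} described several further families in order of size. These results also take $n$ large in terms of $k$. The junta method of Keller and Lifshitz \cite{KL} treats related Tur\'an problems for $n\geq Ck$ with a large constant $C$.

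We are interested in the whole range of $n$ and $k$, as in the Erd{\H o}s--Ko--Rado theorem. There the bound of Theorem~\ref{thm:AT} is false, and its last term has to be replaced by a packing number.

\begin{definition}
A family of $k$-sets is \emph{$(u,s)$-sparse} if no set of at most $u$ points contains $s$ of its members. Let $f(N,k,u,s)$ be the largest size of a $(u,s)$-sparse subfamily of $\binom{[N]}{k}$.
\end{definition}

This is the extremal function of Brown, Erd{\H o}s and S\'os \cite{BES}. It equals $s-1$ when $N\geq u\geq sk$. Averaging over $u$-sets gives
\begin{equation}\label{eq:pack}
f(N,k,u,s)\leq (s-1)\binom Nk\Big/\binom uk\qquad(k\leq u\leq N).
\end{equation}

\begin{theorem}\label{thm:bip}
For $t\geq s\geq1$ there is $n_0=n_0(s,t)$ with the following property. Let $k\geq2$ and $n\geq n_0$. Assume that $n\geq2k+s+2$, or that $s=1$ and $n\geq 2k+2$. Then
$$\ex(n,k,K_{s,t})=\binom{n-1}{k-1}+f(n-1,k,n-k-1,s).$$
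The extremal families are exactly the families $\St_i\cup\A$, where $\A$ is a largest $(n-k-1,s)$-sparse family of $k$-subsets of $[n]\setminus\{i\}$.
\end{theorem}

Let $A(N,D,k)$ be the largest size of a binary code of length $N$, constant weight $k$ and minimum distance at least $D$. Two $k$-sets have union of size at least $n-k$ exactly when their Hamming distance is at least $2n-4k$. So the case $s=2$ reads as follows.

\begin{corollary}\label{cor:code}
If $t\geq2$, $k\geq 2$ and $n\geq\max\{2k+4,n_0(2,t)\}$, then
$$\ex(n,k,K_{2,t})=\binom{n-1}{k-1}+A(n-1,2n-4k,k).$$
\end{corollary}

Thus a closed formula in Theorem~\ref{thm:bip} would determine these coding numbers.

For $s\geq2$ and $n\leq2k+1$, every family is $K_{s,t}$-free. Theorem~\ref{thm:bip} therefore leaves open only the $s$ values $2k+2\leq n\leq 2k+s+1$. Some exception is needed. For $s=2$ and $n=2k+2$, the family $\binom{[2k+1]}{k}$ is $K_{2,t}$-free, and by \eqref{eq:pack} its size exceeds the value in Theorem~\ref{thm:bip}.

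\subsection{The Erd{\H o}s matching conjecture and complete multipartite graphs}
Erd{\H o}s \cite{E} conjectured that for $n\geq(r+1)k$ the number $\ex(n,k,K_{r+1})$ equals
$$M(n,k,r)=\max\left\{\binom{(r+1)k-1}{k},\ \binom nk-\binom{n-r}{k}\right\}.$$
Chi, Sun and Wang \cite{CSW} proved this for fixed $k$ and large $r$. Very recently, Iarovikova et al.\ \cite{IKK} and, independently, Ling \cite{Ling} proved it for all large $n$. We need Ling's stability version, in the case where all of his color classes coincide.

\begin{alphtheorem}[{\cite[Theorems 1.2 and 1.3]{Ling}}]\label{thm:Ling}
There are absolute constants $k_0$ and $L$ such that the following holds for $k\geq k_0$, $r\geq2$ and $m\geq(r+1)k$. Put $M=M(m,k,r)$. If $\HH\subseteq\binom{[m]}{k}$ has no $r+1$ pairwise disjoint members, then $|\HH|\leq M$. Moreover,
$$1-\frac{|\T|}{M}+\min\left\{1,\frac{|\HH\triangle\T|}{M}\right\}\leq L\left(1-\frac{|\HH|}{M}\right)$$
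for some $\T$ that consists either of all $k$-sets meeting an $r$-set or of all $k$-subsets of an $((r+1)k-1)$-set.
\end{alphtheorem}

Now let $G=K_{s_1,\ldots,s_{r+1}}$, where $t=s_1\geq\cdots\geq s_{r+1}=s\geq1$. Put $k_i=k$ if $s_i=1$ and $k_i=k+1$ otherwise, and let
$$v=k_1+\cdots+k_{r+1},\qquad d=n-v+1,\qquad u=n-v+k_{r+1}.$$
A copy of $G$ covers at least $v$ points, so the problem is trivial unless $n\geq v$. There are two constructions.

\begin{definition}\label{def:constr}
Let $n\geq v$.
\begin{enumerate}
\item[(a)] A family is of \emph{star type} if it equals $\St_R\cup\A$, where $|R|=r$ and $\A\subseteq\binom{[n]\setminus R}{k}$ is $(u,s)$-sparse.
\item[(b)] Let $[n]=W\cup Z$, where $|W|=v-1$ and $|Z|=d$. A family $\A$ of $k$-sets meeting $Z$ is \emph{admissible} if, for each $P\in\binom Wk$, the set $P\cup Z$ contains at most $\max\{s-2,0\}$ members of $\A$. The family $\binom Wk\cup\A$ is then of \emph{clique type}. Let $g(v-1,d,k,s)$ be the largest size of an admissible family. It is zero for $s\leq2$.
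\end{enumerate}
\end{definition}

Let $d_r$ be the least positive integer such that
$$\left(\frac r{r+1}\right)^{d_r}<1-\left(\frac r{r+1}\right)^r.$$
For example, $d_1=d_2=d_3=2$ and $d_4=3$.

\begin{theorem}\label{thm:multi}
Let $r\geq2$ and $G=K_{s_1,\ldots,s_{r+1}}$. There is $n_0=n_0(G)$ such that for all $k\geq2$ and $n\geq\max\{n_0,v\}$,
$$\ex(n,k,G)=\begin{cases}\displaystyle\binom{v-1}{k}+g(v-1,d,k,s)&\text{if } d<d_r,\\[3mm] \displaystyle\binom nk-\binom{n-r}{k}+f(n-r,k,u,s)&\text{if } d\geq d_r.\end{cases}$$
If $d\geq d_r$, then every extremal family is of star type. If $d<d_r$ and $s\leq2$, then every extremal family is $\binom Wk$ for some $(v-1)$-set $W$.
\end{theorem}

The case $G=K_{r+1}$ is contained in \cite{IKK,Ling}, and we give no new proof of it. Theorem~\ref{thm:multi} depends on Theorem~\ref{thm:Ling}, which comes from a recent preprint and has a partly computer-assisted proof. Theorem~\ref{thm:bip} is independent of it. We do not estimate $n_0$ in either theorem.

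The two theorems give the best possible range in Theorem~\ref{thm:AT}.

\begin{corollary}\label{cor:all}
Let $G$ be any graph with $\chi(G)=r+1\geq2$ and $\eta(G)=\eta$. Put
$$n_1=\begin{cases}r(k+1)+\eta k&\text{if }\eta\geq2,\\ r(k+1)+k+d_r-1&\text{if }\eta=1.\end{cases}$$
If $k\geq2$ and $n\geq\max\{n_0(G),n_1\}$, then
$$\ex(n,k,G)=\binom nk-\binom{n-r}{k}+\eta-1.$$
For every $r$ and $\eta$ there is a graph $G$ for which this fails at $n=n_1-1$ for all large $k$.
\end{corollary}

Below this range, the number of sets outside the stars changes from bounded to exponential at a definite value of $k/n$.

\begin{corollary}\label{cor:phase}
Let $G=K_{s_1,\ldots,s_{r+1}}$ with $r\geq1$ and $s\geq2$. Let $n\to\infty$ and $k/n\to p\in(0,\frac1{r+1})$. Then
$$\ex(n,k,G)-\binom nk+\binom{n-r}{k}=\begin{cases}O(1)&\text{if }(1-p)^s>rp,\\ e^{\Theta(n)}&\text{if }(1-p)^s<rp.\end{cases}$$
\end{corollary}

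For $K_{2,t}$ the change occurs at $n/k=(3+\sqrt5)/2$.

\section{Proofs}

Like the proofs in \cite{AT,GMNPV,T}, ours follow the stability method. We first show that an extremal family contains almost all of a union of stars or of a clique. The remaining members may be exponentially many, and we do not know the number $f$ or $g$ with which they must be compared. So we show directly that they can be made sparse, or admissible, by deleting no more sets than are missing from the stars or the clique.

A family $\F$ contains a copy of $G=K_{s_1,\ldots,s_{r+1}}$ if and only if there are pairwise disjoint sets $V_1,\ldots,V_{r+1}\subseteq[n]$ such that $V_i$ contains at least $s_i$ members of $\F$. Such sets satisfy $|V_i|\geq k_i$.

\begin{lemma}\label{lem:constr}
For every $r\geq1$, the families in Definition~\ref{def:constr} are $G$-free.
\end{lemma}

\begin{proof}
Suppose that $V_1,\ldots,V_{r+1}$ are as above. For a family of star type, some $V_i$ avoids $R$, and so contains at least $s$ members of $\A$. If $s=1$, this is impossible because $\A$ is empty. If $s\geq2$, then $|V_i|\leq n-r(k+1)=u$, contrary to sparseness.

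For a family of clique type with $s\leq2$, only $v-1$ points are covered. If $s\geq3$, then $|W|=(r+1)(k+1)-1$, so $V_i\subseteq P\cup Z$ for some $i$ and some $P\in\binom Wk$. This $V_i$ contains at most $1+(s-2)<s_i$ members of the family.
\end{proof}

This gives the lower bounds in both theorems. To prove the remaining assertions, fix $G$ and suppose that they fail for a sequence of triples $(n,k,\F)$, where $n\to\infty$ and $\F$ is a largest $G$-free family. We pass to subsequences freely. If $k$ is constant, then eventually $u\geq sk$ and $d\geq d_r$, and Theorem~\ref{thm:AT} gives a contradiction. \emph{We therefore assume that $k\to\infty$.} Asymptotic notation refers to this sequence. The \emph{density} of a family of $j$-sets in a set $Y$ is the proportion of $j$-subsets of $Y$ that belong to it.

For Theorem~\ref{thm:bip} we use three known results. The first is the one-star case of the removal lemma of Das and Tran. Their upper bound on $\varepsilon$ may be omitted after enlarging $C$.

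\begin{alphtheorem}[\cite{DT}]\label{thm:DT}
There is an absolute constant $C$ such that the following holds for $n>2k\geq 4$. If $\HH\subseteq\binom{[n]}{k}$ has $\binom{n-1}{k-1}$ members and at most $\varepsilon\binom{n-1}{k-1}\binom{n-k-1}{k-1}$ disjoint pairs, then for some $i$,
$$|\HH\triangle\St_i|\leq C\varepsilon\,\frac n{n-2k}\binom{n-1}{k-1}.$$
\end{alphtheorem}

The second is a standard consequence of Lov\'asz's form of the Kruskal--Katona theorem.

\begin{alphtheorem}[\cite{Lov}]\label{thm:KK}
Let $a\geq b\geq1$. If the $b$-subsets of the members of $\HH\subseteq\binom{[N]}{a}$ form a family of density $\mu$, then $\HH$ has density at most $\mu^{a/b}$.
\end{alphtheorem}

The third concerns the Johnson graph $J(m,a)$, in which two $a$-subsets of $[m]$ are adjacent if they share $a-1$ points.

\begin{alphtheorem}[\cite{W}]\label{thm:W}
The vertex connectivity of a connected edge-transitive graph equals its minimum degree. In particular, $J(m,a)$ has vertex connectivity $a(m-a)$.
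\end{alphtheorem}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
\emph{Step 1: $\F$ contains almost all of a star.}
Take $\HH\subseteq\F$ of size $\binom{n-1}{k-1}$. We claim that Theorem~\ref{thm:DT} applies with $\varepsilon=O(k^{-2})$. If $s=1$, then $\HH$ has at most $t|\HH|$ disjoint pairs and $\binom{n-k-1}{k-1}\geq\binom{k+1}{2}$, which proves the claim.

If $s\geq2$, then $k\leq\lfloor n/2\rfloor-2$. Split $[n]$ at random into parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and take a random $k$-subset of each. This gives a uniform ordered pair of disjoint $k$-sets. One of the parts contains fewer than $t$ members of $\F$. Hence both sets lie in $\F$ with probability at most
$$t\Big/\binom{\lfloor n/2\rfloor}{k}\leq t\Big/\binom{\lfloor n/2\rfloor}{2}=O(n^{-2}).$$
The claim follows, since $\binom nk\binom{n-k}{k}\leq\frac{n^2}{k^2}\binom{n-1}{k-1}\binom{n-k-1}{k-1}$.

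As $n/(n-2k)\leq k+1$, we may assume that $|\St_1\setminus\F|=o\bigl(\binom{n-1}{k-1}\bigr)$.

\smallskip
\emph{Step 2: the sets to be deleted.}
Put $U=[n]\setminus\{1\}$ and $N=|U|=2k+c$. In this proof $u=n-k-1=k+c$, so $\binom Nu=\binom Nk$. We have $c\geq1$, and $c\geq s+1$ if $s\geq2$. Let
$$\A=\F\setminus\St_1,\qquad \B=\left\{B\in\binom U{k-1}:B\cup\{1\}\notin\F\right\}.$$
The density $\beta$ of $\B$ in $U$ tends to zero. Put $\gamma=\beta k/(k-t+1)$. Then $\gamma\to0$ and
\begin{equation}\label{eq:B}
|\B|=\gamma\binom Nk\frac{k-t+1}{k+c+1}.
\end{equation}

Call a subset of $U$ \emph{heavy} if it contains at least $s$ members of $\A$, and \emph{light} otherwise. Let $\mu_j$ be the density of the heavy $j$-sets, which is nondecreasing in $j$. The complement in $U$ of a heavy $u$-set has $k$ points. Since $\F$ is $K_{s,t}$-free, at least $k-t+1$ of its $(k-1)$-subsets lie in $\B$. Therefore
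\begin{equation}\label{eq:mu}
\mu_u\leq\gamma.
\end{equation}

Let $\A'$ consist of the members of $\A$ that lie in a heavy $u$-set. Then $\A\setminus\A'$ is $(u,s)$-sparse, so
$$|\F|\leq\binom{n-1}{k-1}+f(N,k,u,s)+|\A'|-|\B|.$$
If $\A'$ is empty, then Lemma~\ref{lem:constr} and the maximality of $|\F|$ show that $\F$ has the asserted size and form. So assume that $\A'\neq\varnothing$, and hence that $\gamma>0$. We shall reach a contradiction by proving that $|\A'|<|\B|$.

Some set of at most $sk$ points is heavy. If $N=\Omega(k^2)$ along a subsequence, this gives $\mu_u\geq\binom{N-sk}{k}/\binom Nk=\Omega(1)$, contrary to \eqref{eq:mu}. Hence $N=o(k^2)$.

\smallskip
\emph{Step 3: counting $\A'$.}
Put $\kappa=0$ if $s=1$, and $\kappa=(s-1)/(c-1)$ otherwise. In both cases $\kappa\leq1-1/s$. We claim that
\begin{equation}\label{eq:main}
|\A'|\leq\gamma\binom Nk\bigl(\theta+\kappa(1-\theta)+O(1/k)\bigr)\quad\text{for some }0\leq\theta\leq\gamma^{c/(2k)}.
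\end{equation}
Apply Theorem~\ref{thm:KK} to the complements of the heavy $j$-sets. By \eqref{eq:mu},
\begin{equation}\label{eq:KK}
\mu_j\leq\gamma^{(N-j)/k}\qquad(k\leq j\leq u).
\end{equation}
For $s=1$ this proves \eqref{eq:main} with $\theta=\mu_k/\gamma$. Let $s\geq2$, so that $c\geq3$, and put $\theta=\mu_{k+1}/\gamma$. The bound on $\theta$ again follows from \eqref{eq:KK}.

Consider the following two kinds of \emph{boundary pairs}:
\begin{enumerate}
\item[(i)] $(P,T)$, where $P$ is a light $(u-1)$-set and $T\supset P$ is a heavy $u$-set;
\item[(ii)] $(T,B)$, where $T$ is a light $u$-set and $B\in\B$ is disjoint from $T$.
\end{enumerate}
There are $u(\mu_u-\mu_{u-1})\binom Nk$ pairs of the first kind. The number of pairs of the second kind is at most
$$\bigl(k\beta-(k-t+1)\mu_u\bigr)\binom Nk=(k-t+1)(\gamma-\mu_u)\binom Nk.$$
So there are at most $u(\gamma-\mu_{k+1})\binom Nk$ boundary pairs in all. Say that $A\in\A$ \emph{owns} a boundary pair if it is contained in the first entry of the pair. This entry is light, so each pair has at most $s-1$ owners.

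Put $w=(c-1)(k-t+1)$. The number of members of $\A'$ that own at least $w$ pairs is at most
\begin{equation}\label{eq:many}
\frac{(s-1)u}{w}(\gamma-\mu_{k+1})\binom Nk=\gamma\binom Nk\bigl(\kappa+O(1/k)\bigr)(1-\theta).
\end{equation}

Let $\A''$ consist of the other members of $\A'$, and let $A\in\A''$. We first show that $A$ lies in a heavy $(u-1)$-set. Suppose not, and let $h\geq1$ be the number of heavy $u$-sets containing $A$. Then $A$ owns $ch$ pairs of the first kind. Fix a heavy $u$-set $T\supset A$. There are at least $c(k-t+1)$ choices of $y\in T\setminus A$ and $x\in U\setminus T$ such that $B=U\setminus(T\cup\{x\})$ lies in $\B$. The sets $T'=(T\setminus\{y\})\cup\{x\}$ are distinct and contain $A$. All but at most $h$ of them are light, and each light one gives a pair $(T',B)$ of the second kind. Thus $A$ owns at least $ch+c(k-t+1)-h\geq w$ pairs, a contradiction.

The $(u-1)$-subsets of $U$ containing $A$ form a copy of $J(k+c,c-1)$, and we have just seen that it has a heavy vertex. If a light vertex $P$ has a heavy neighbor $P'$, then $A$ owns $(P,P\cup P')$. So there are fewer than $w$ such light vertices. By Theorem~\ref{thm:W}, the connectivity of the graph is $(c-1)(k+1)>w$. These vertices therefore cannot separate the heavy vertices from any further light vertex, and so there is no further light vertex. It follows that the proportion of light sets among the $(u-1)$-sets containing $A$ is at most
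$$(c-1)k\Big/\binom{k+c}{c-1}\leq\frac4k.$$
Here we used that the left side is nonincreasing in $c$ for $c\geq3$.

Now choose a uniformly random chain $A_0\subset A_1\subset P$ in $U$, with sizes $k$, $k+1$ and $u-1$. Given $A_1$ and $P$ with $A_1$ light, the probability that $A_0\in\A$ is at most $(s-1)/(k+1)$. Hence
$$\left(1-\frac4k\right)\frac{|\A''|}{\binom Nk}\leq\Pr(A_0\in\A,\ P\text{ is heavy})\leq\mu_{k+1}+\frac{s-1}{k+1}\,\gamma.$$
So $|\A''|\leq\gamma\binom Nk(\theta+O(1/k))$. Together with \eqref{eq:many}, this proves \eqref{eq:main}.

\smallskip
\emph{Step 4: comparison.}
By \eqref{eq:B} and \eqref{eq:main}, it remains to show that
\begin{equation}\label{eq:final}
\theta+\kappa(1-\theta)+O(1/k)<\frac{k-t+1}{k+c+1}.
\end{equation}
Put $z=c/k$ and $\lambda=\frac12\log(1/\gamma)$. Then $\lambda\to\infty$ and $\theta\leq e^{-\lambda z}$. There are two cases.
\begin{enumerate}
\item $z\to0$. The right side of \eqref{eq:final} is $1-O(z)$. The left side is at most $1-(1-e^{-\lambda z})/s+O(z)$. Since $(1-e^{-\lambda z})/z\to\infty$, the inequality holds.
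\item $z$ is bounded away from zero. The right side is $(1+o(1))/(1+z)$. On the left, $\theta=o(1/(1+z))$ and $\kappa=O(1/k)$. Also $1/k=o(1/(1+z))$, because $N=o(k^2)$. So the inequality holds again.\qedhere
\end{enumerate}
\end{proof}

For Theorem~\ref{thm:multi} we need the expansion of small sets in Kneser graphs. Give $\binom{[N]}{b}$ the uniform probability measure, where $b\leq N/2$. Every real function $\varphi$ on it has an orthogonal decomposition $\varphi=\sum_{i=0}^b\varphi_i$. Here $\varphi_i$ lies in the span of the products $\prod_{l=1}^i(x_{p_l}-x_{q_l})$ with $2i$ distinct indices, and $x_p$ indicates that a set contains $p$; see \cite{Fil}. The logarithmic Sobolev inequality of Lee and Yau implies hypercontractivity on $\binom{[N]}{b}$ (see also \cite{FKMW}), which we use in the following form.

\begin{alphtheorem}[\cite{LY}]\label{thm:LY}
For every $\varepsilon>0$ there is $\xi>0$ such that the following holds for $\varepsilon N\leq b\leq N/2$. If $\varphi$ is the indicator of a subfamily of $\binom{[N]}{b}$ of density $\beta$, then $\sum_i2^{-i}\|\varphi_i\|_2^2\leq\beta^{1+\xi}$.
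\end{alphtheorem}

The next lemma is a standard consequence.

\begin{lemma}\label{lem:sse}
Fix $\delta>0$. Let $k\to\infty$, $N\geq5k/2$ and $a,b=k+O(1)$. Let $\B\subseteq\binom{[N]}{b}$ have density $\beta=o(1)$. Then the number of $a$-sets $A$ such that $\B$ has density at least $\delta$ in $[N]\setminus A$ is $o(\beta k/N)\binom Na$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the indicator of $\B$, and let $(D\varphi)(A)$ be its average over the $b$-sets disjoint from the $a$-set $A$. Write $(m)_i=m(m-1)\cdots(m-i+1)$. The operator $D$ multiplies the polynomial $\prod_{l=1}^i(x_{p_l}-x_{q_l})$ by $(-1)^i(b)_i/(N-a)_i$. Its adjoint does the same with $a$ and $b$ exchanged. Therefore
$$\|D\varphi-\beta\|_2^2=\sum_{i\geq1}\frac{(a)_i(b)_i}{(N-a)_i(N-b)_i}\|\varphi_i\|_2^2\leq\sum_{i\geq1}\tau^i\|\varphi_i\|_2^2,$$
where $\tau=ab/((N-a)(N-b))\leq1/2$. If $N/k\to\infty$, the last sum is at most $\tau\beta=O(\beta k^2/N^2)$. If $N/k$ is bounded, it is at most $\beta^{1+\xi}$ by Theorem~\ref{thm:LY}. In both cases it is $o(\beta k/N)$, and Chebyshev's inequality completes the proof.
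\end{proof}

Next we transfer Theorem~\ref{thm:Ling} from $K_{r+1}$ to $G$, by reserving a few random points for each part of $G$.

\begin{lemma}\label{lem:stab}
Let $r\geq2$, $k\to\infty$ and $n\geq v$, and let $\F$ be a largest $G$-free family. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] $d\geq d_r$, and $|\St_R\setminus\F|=o\bigl(\binom{n-1}{k-1}\bigr)$ for some $r$-set $R$.
\item[(b)] $d<d_r$, and $\bigl|\binom Wk\setminus\F\bigr|=o\bigl(\binom nk\bigr)$ for some $(v-1)$-set $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $d$ is constant or tends to infinity, and that $n/k$ is bounded or tends to infinity. Put $j=1$ if $n/k$ is bounded, and $j=\lceil\sqrt{n/k}\rceil$ otherwise. In both cases
\begin{equation}\label{eq:j}
j=o(n),\qquad jk=O(n),\qquad \binom{k+j}{k}^{-1}=o(k/n).
\end{equation}
In the second case, the last estimate follows from $\binom{k+j}{k}\geq j^3/6$.

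Let $e$ be the number of indices $i$ with $s_i\geq2$. Put $m=n-ej$ and $\sigma=M(m,k,r)/\binom mk$. Then $m\geq(r+1)k$ and $\sigma=\Theta(k/n)$. If $j=1$, then $m=(r+1)k-1+d$.

If $d$ is constant, the densities of the clique and of the union of stars in Theorem~\ref{thm:Ling} tend to $(\frac r{r+1})^d$ and $1-(\frac r{r+1})^r$. These limits are different, as one sees by clearing denominators and reducing modulo $r$. If $d\to\infty$, the clique has density $o(k/n)$. So the clique is the larger family if $d<d_r$, and the union of stars is the larger one otherwise. In either case the smaller family has size at most $(1-\Omega(1))M(m,k,r)$. The corresponding family $\binom Wk$ or $\St_R$ on $[n]$ has density $(1+o(1))\sigma$. By Lemma~\ref{lem:constr}, the density of $\F$ is at least $(1-o(1))\sigma$.

Choose pairwise disjoint $j$-sets $X_1,\ldots,X_e$ uniformly at random, and let $X$ be their union. Write $\mu_X$ for density in $[n]\setminus X$. Let $\HH_X$ consist of the sets $A\in\F$ disjoint from $X$ such that $A\cup X_i$ contains at least $t$ members of $\F$ for every $i\leq e$. If $A_1,\ldots,A_{r+1}\in\HH_X$ were pairwise disjoint, then the sets $V_i=A_i\cup X_i$ for $i\leq e$ and $V_i=A_i$ for $i>e$ would give a copy of $G$. So Theorem~\ref{thm:Ling} applies to $\HH_X$, and $\mu_X(\HH_X)\leq\sigma$.

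Let $A$ be a uniform $k$-subset of $[n]\setminus X$. Then $A$ is uniform in $\binom{[n]}{k}$. Given the set $A\cup X_i$, it is a uniform $k$-subset of that set. Hence
$$\mathbb E\,\mu_X(\F\setminus\HH_X)\leq et\Big/\binom{k+j}{k}=o(\sigma),\qquad \mathbb E\,\mu_X(\HH_X)\geq(1-o(1))\sigma.$$
By Markov's inequality, with probability $1-o(1)$ we have both $\mu_X(\F\setminus\HH_X)=o(\sigma)$ and $\mu_X(\HH_X)=(1-o(1))\sigma$. Call such outcomes \emph{good}.

If $d\geq d_r$, let $\T(Y)$ be the family of $k$-subsets of $[n]$ that meet an $r$-set $Y$. If $d<d_r$, let it be the family of those that avoid a $d$-set $Y$. For each good outcome, Theorem~\ref{thm:Ling} gives a set $Y_X\subseteq[n]\setminus X$ with
\begin{equation}\label{eq:close}
\mu_X\bigl(\F\triangle\T(Y_X)\bigr)=o(\sigma).
\end{equation}

Fix one good outcome $X^*$, and put $Y=Y_{X^*}$. With probability $1-o(1)$, the outcome $X$ is good and disjoint from $Y$. We claim that then $Y_X=Y$. By \eqref{eq:j}, the $k$-sets avoiding $X\cup X^*$ form a proportion $\Omega(1)$ of all $k$-sets. So \eqref{eq:close}, applied to both outcomes, shows that $\T(Y)\triangle\T(Y_X)$ has density $o(\sigma)$ in $[n]\setminus(X\cup X^*)$. If $y\in Y\setminus Y_X$, then $y\notin X\cup X^*$, and every $k$-set that contains $y$ and avoids $Y_X$ lies in this symmetric difference. Such sets have density $\Omega(k/n)$, a contradiction. This proves the claim.

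Finally, $\mu_X(\T(Y))=O(\sigma)$ for every outcome. Averaging \eqref{eq:close} over $X$ shows that $\T(Y)\setminus\F$ has density $o(\sigma)$ in $[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We consider the two cases of Lemma~\ref{lem:stab}.

\smallskip
\emph{Case 1: $d\geq d_r$.}
We may assume that $R=[r]$. Put $U=[n]\setminus R$ and $N=n-r$, and let
$$\A=\F\setminus\St_R,\qquad\B=\left\{B\in\binom U{k-1}:B\cup\{i\}\notin\F\text{ for some }i\in R\right\}.$$
Then $|\B|\leq|\St_R\setminus\F|$, and $\B$ has density $\beta=o(1)$ in $U$. We claim the following.
\begin{itemize}
\item[$(*)$] If $T\subseteq U$ has at most $u$ points and contains $s$ members of $\A$, then $\B$ has density at least $1/(2r)$ in $U\setminus T$.
\end{itemize}
Indeed, $|U\setminus T|\geq N-u=\sum_{i\leq r}(k_i-1)$. Choose pairwise disjoint sets $Y_1,\ldots,Y_r\subseteq U\setminus T$ with $|Y_i|=k_i-1$ uniformly at random. As $\F$ is $G$-free, some $Y_i\cup\{i\}$ contains fewer than $s_i$ members of $\F$. If $s_i=1$, then $Y_i\in\B$. Otherwise at least $k-t+1$ of the $k$ subsets of $Y_i$ of size $k-1$ lie in $\B$. In both cases $\B$ has density at least $1/2$ in $Y_i$. Summing the densities over $i$ and taking expectations proves $(*)$.

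If $\A$ is $(u,s)$-sparse, then the maximality of $|\F|$ shows that $\F$ is of star type and has the asserted size. Suppose that $\A$ is not sparse. Then $(*)$ applies to some $T$ with $|T|\leq sk$, so
$$\beta\geq\frac1{2r}\binom{N-|T|}{k-1}\Big/\binom N{k-1}>0.$$
Since $\beta=o(1)$, this forces $N=o(k^2)$. We shall make $\A$ sparse by deleting $o(|\B|)$ members. This will give $|\F|<|\St_R|+f(N,k,u,s)$, contrary to Lemma~\ref{lem:constr}.

First delete every $A\in\A$ that lies in a set $T\subseteq U$ which has at most $\min\{u,k+1\}$ points and contains $s$ members of $\A$. For such $A$ and $T$, at least a third of the $(k-1)$-subsets of $U\setminus A$ avoid $T$. By $(*)$, the family $\B$ has density at least $1/(6r)$ in $U\setminus A$. By Lemma~\ref{lem:sse}, we have deleted $o(\beta k/N)\binom Nk=o(|\B|)$ sets. If $s=1$, nothing is left and we are done.

Let $s\geq2$, so that $u=N-rk$ and $N>3k$. For $j=k+2,\ldots,\min\{u,sk\}$ in turn, delete all members of the current family that lie in a $j$-subset of $U$ containing $s$ members of the current family. The final family is $(u,s)$-sparse, because any $s$ sets cover at most $sk$ points.

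Just before step $j$, the current family is $(j-1,s)$-sparse. By \eqref{eq:pack}, each $B\in\B$ is disjoint from at most $s\binom{N-k+1}{k}/\binom{j-1}{k}$ of its members. By $(*)$, each set deleted in step $j$ is disjoint from at least $\frac1{2r}\binom{N-j}{k-1}$ members of $\B$. So step $j$ deletes at most $2rs\rho_j|\B|$ sets, where
$$\rho_j=\frac{\binom{N-k+1}{k}}{\binom{j-1}{k}\binom{N-j}{k-1}}.$$
Since $N>3k$, a direct comparison of binomial coefficients gives
$$\rho_{k+2}=O(N/k^2),\qquad\rho_{k+3}=O(N/k^3),\qquad\rho_{N-k-1}=O(1/k^2).$$
The denominator of $\rho_j$ is log-concave in $j$, so on the interval $[k+3,N-k-1]$ it is smallest at an endpoint. Hence $\rho_j=O(N/k^3)$ for $k+3\leq j\leq u$. There are at most $sk$ steps, so together they delete $O(N/k^2)|\B|=o(|\B|)$ sets, as required.

\smallskip
\emph{Case 2: $d<d_r$.}
Put $Z=[n]\setminus W$, $\A=\F\setminus\binom Wk$ and $\B=\binom Wk\setminus\F$. Write $g$ for $g(v-1,d,k,s)$. The family $\B$ has density $o(1)$ in $W$, and we must show that $|\A|\leq g+|\B|$.

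Call a set $P\subseteq W$ of size $k_{r+1}-1$ \emph{heavy} if $P\cup Z$ contains at least $s$ members of $\F$. For such a set, $|W\setminus P|=k_1+\cdots+k_r\geq2k$. In every partition of $W\setminus P$ into sets $Y_i$ of sizes $k_i$, some $Y_i$ contains fewer than $s_i$ members of $\F$. As in the proof of $(*)$, it follows that
\begin{equation}\label{eq:heavy}
\B\text{ has density at least }1/(2r)\text{ in }W\setminus P.
\end{equation}
Let $\A_0$ consist of the members of $\A$ that lie in $P\cup Z$ for some heavy $P$, and put $\A_1=\A\setminus\A_0$. We claim that there is a partition $\B=\B_1\cup\B_2$ such that
\begin{equation}\label{eq:A1}
|\A_1|\leq g+|\B_1|+\tfrac12|\B_2|,
\end{equation}
and such that $\B_1$ has density at most $s/k$ in every $Y\subseteq W$ with $|Y|\geq2k$.

If $s=1$, then $\A_1$ is empty, and we take $\B_1=\varnothing$. Let $s\geq2$. For each $P\in\binom Wk$, the set $P\cup Z$ contains at most $s-1$ members of $\A_1$. If it contains exactly $s-1$, then $P$ is not heavy, and so $P\in\B$. We now delete members from $\A_1$, and call $P$ \emph{overloaded} as long as $P\cup Z$ contains $s-1$ surviving members.

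While some surviving member lies in $P\cup Z$ for two different overloaded sets $P$, delete it. When this is no longer possible, let $\B_1$ be the family of overloaded sets, and put $\B_2=\B\setminus\B_1$. Each deletion removed at least two sets from the overloaded ones, so there were at most $|\B_2|/2$ deletions. Deleting one more member for each $P\in\B_1$ would leave an admissible family. This proves \eqref{eq:A1}.

Let $Y\subseteq W$ with $|Y|\geq2k$. A member of $\A_1$ inside $Y\cup Z$ lies in $P\cup Z$ for at least $k$ sets $P\in\binom Yk$. So there are at most $\frac sk\binom{|Y|}{k}$ such members. For each $P\in\B_1$ the set $P\cup Z$ contains a surviving member, and no surviving member serves two such sets $P$. This gives the bound on the density of $\B_1$ and proves the claim. Note also that if $s=2$, every surviving member makes at least two sets overloaded. So none survives, and again $\B_1=\varnothing$.

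By \eqref{eq:heavy} and the claim, $\B_2$ has density at least $1/(3r)$ in $W\setminus P$ for every heavy $P$. Let $A\in\A_0$ lie in $P\cup Z$, where $P$ is heavy. Then $k-d\leq|A\cap W|\leq k-1$ and $|P\setminus A|\leq d$. Hence $\B_2$ has density at least $2^{-d}/(3r)$ in $W\setminus A$. Apply Lemma~\ref{lem:sse} to $\B_2$ on the ground set $W$, once for each value of $|A\cap W|$. It shows that there are $o(|\B_2|)$ possibilities for $A\cap W$. Each of them comes from at most $2^d$ sets $A$, so $|\A_0|\leq|\B_2|/4$ for large $k$. Together with \eqref{eq:A1}, this gives
$$|\F|=\binom{v-1}{k}-|\B|+|\A|\leq\binom{v-1}{k}+g-\tfrac14|\B_2|.$$
This is the asserted bound. If $s\leq2$, then $g=0$ and $\B_2=\B$, so equality forces $\F=\binom Wk$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The graph $G$ is a subgraph of $K_{t,\ldots,t,\eta}$, which has $r$ parts of size $t=|V(G)|$. Apply Theorem~\ref{thm:bip} or Theorem~\ref{thm:multi} to this graph. If $\eta=1$, the condition $n\geq n_1$ says that $d\geq d_r$, which for $r=1$ means $n\geq2k+2$. If $\eta\geq2$, it says that $u\geq\eta k$, and it implies that $n-(r+1)k\to\infty$ as $n\to\infty$. In both cases the packing term is $\eta-1$, and the upper bound follows.

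For the lower bound, add to $\St_R$ any $\eta-1$ pairwise intersecting sets avoiding $R$. The resulting subgraph of $\KG_{n,k}$ has a proper coloring with $r+1$ colors in which one class has fewer than $\eta$ vertices. So it is $G$-free.

Now let $G=K_{t,\ldots,t,\eta}$ with $t\geq\max\{\eta,2\}$, and let $n=n_1-1$. If $\eta\geq2$, then $u=\eta k-1$. Hence $\eta$ pairwise disjoint sets form a $(u,\eta)$-sparse family, and Lemma~\ref{lem:constr} gives a larger $G$-free family. If $\eta=1$, then $d=d_r-1$, and $\binom{v-1}{k}>\binom nk-\binom{n-r}{k}$ for large $k$. For $r\geq2$ this follows from the limiting densities in the proof of Lemma~\ref{lem:stab}. For $r=1$ it reads $\binom{2k}{k}>\binom{2k}{k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
By Theorems~\ref{thm:bip} and~\ref{thm:multi}, the difference in question equals $f(N,k,N-rk,s)$, where $N=n-r$. It counts the members of a largest family in which any $s$ members leave fewer than $rk$ points uncovered. We use the usual averaging and random coding arguments.

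Suppose that such a family has $m$ members, and choose $s$ of them independently and uniformly. By convexity, the expected proportion of uncovered points is at least $(1-k/N)^s$. Two of the choices coincide with probability at most $s^2/m$. Hence
$$(1-k/N)^s\leq rk/N+s^2/m,$$
and $m$ is bounded if $(1-p)^s>rp$.

Suppose that $(1-p)^s<rp$. Apply the Chernoff bound for the hypergeometric distribution $s$ times. It shows that $s$ independent uniform $k$-subsets of $[N]$ leave at least $rk$ points uncovered with probability at most $e^{-\varepsilon N}$, for some fixed $\varepsilon>0$. We may also assume that $\binom Nk\geq e^{\varepsilon N}$. By the union bound, $\lfloor e^{\varepsilon N/(2s)}\rfloor$ independent uniform $k$-sets are distinct and form an $(N-rk,s)$-sparse family with positive probability.
\end{proof}

\end{document}
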